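\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand\pr{\noindent\textit{Proof} : }
\newcommand\case[1]{\smallskip\noindent\emph{#1}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\End{\operatorname{End}}
\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\newcommand\JJ{\mathfrak{J}}
\newcommand\m{\mathfrak{m}}
\newcommand\h{\mathfrak{h}}

\begin{document}
\title[Hyperplane sections of hypersurfaces]{Hyperplane sections of hypersurfaces: isolated singularities and positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^n$ be a hypersurface of degree $d$, with $n,d\geq 3$ and $(n,d)\neq(3,3)$. In characteristic $0$, if $X$ has isolated singularities and is not a cone, we prove that its hyperplane sections have exactly $n-\dim\Aut(X)$ moduli. In characteristic $p$, if $X$ is smooth, they have $n$ moduli unless $X$ is a Fermat hypersurface of degree $p^a+1$, or $(d,p)$ is $(3,2)$ or $(4,3)$; for these two pairs there are new exceptions in every dimension. We determine in every characteristic the smooth cubic threefolds which have a general cubic surface as a hyperplane section.
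\end{abstract}
\maketitle

\section{Introduction}
Extending a theorem of Sylvester on the Fermat cubic, Beauville proved that the hyperplane sections of a smooth complex cubic threefold dominate the moduli space of cubic surfaces \cite{B2}. He deduced this from the weak Lefschetz property for five quadrics \cite{A-R}. More generally, following \cite{HMP}, one asks whether the hyperplane sections of a hypersurface $X\subset \P^n$ of degree $d$ have $n$ moduli; here and throughout, $n,d\geq 3$ and $(n,d)\neq(3,3)$.

For $X$ smooth in characteristic $0$ this was proved for $d\geq n+3$ in \cite{PRT}, for $d\geq n+2$ in \cite{B-M}, for $d\geq n+1$ in \cite{B-P}, and recently for $d\geq 4$ in \cite{BMMN}. For $X$ with isolated singularities, \cite{INT} reduces the question to a Lefschetz property, and checks that property when $X$ has a suitable singular section. In characteristic $p$, the smooth hypersurfaces whose sections do not vary at all are the Fermat hypersurfaces of degree $p^a+1$ \cite{B1}, while the answer is positive for a general $X$ and for the other Fermat hypersurfaces \cite{O-V}.

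We will remove in turn the smoothness hypothesis and the hypothesis on the characteristic. In characteristic $0$ we show that the sections of a hypersurface with isolated singularities have $n$ moduli \emph{if and only if its group of projective automorphisms is finite} (Theorem \ref{T1}). For these hypersurfaces this answers a question of \cite{PRT}, and \cite[Question 1.1]{INT}. In particular, a general cubic surface is a section of a given complex cubic threefold exactly when the threefold has finitely many singular points and finitely many automorphisms.

In characteristic $p$ we show that for $X$ smooth the number of moduli is $n$ or $0$, unless $(d,p)=(3,2)$ or $(4,3)$. For these two pairs the dichotomy fails in every dimension (Theorem \ref{T2}). Thus Beauville's theorem holds for all $p\neq 2$. For $p=2$ we find all the cubic threefolds for which it fails; the Fermat cubic is not the only one (Theorem \ref{T3}).

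The starting point is to differentiate a relation with respect to the hyperplane. This idea underlies the Socle Lemma of Huneke and Ulrich \cite{H-U}, which is also used in \cite{BMMN}. We do not use any known case of the weak Lefschetz property.

\section{The tangent map}
We work over an algebraically closed field $k$ of characteristic $p\geq 0$. Let $X\subset\P^n=\P(V)$ be a hypersurface of degree $d$ with finite singular locus, defined by $F=0$, and let $\Aut(X)$ be its stabilizer in $\mathrm{PGL}(V)$. We put $e=d-1$, $R=k[x_0,\ldots,x_n]$ and $\m=(x_0,\ldots,x_n)$. Let $\Lambda\subset R_e$ be the span of the partial derivatives $F_i$, let $J=(\Lambda)$, and let $\JJ=R/(J,F)$.

We view $A\in\End(V)$ as a vector field, so that $AF(x)=dF_x(Ax)$. If $A$ is only defined on a hyperplane $H\subset V$, then $AF$ is a form on $H$.

The letter $q$ denotes a power of $p$, possibly $1$; if $p=0$, then $q=1$. Let $\m^{[q]}=(x_0^q,\ldots,x_n^q)$. We call $X$ \emph{Hermitian} if $d=q+1$ and $F\in\m^{[q]}$ for some $q$. A smooth Hermitian hypersurface is projectively equivalent to the Fermat hypersurface, so its smooth sections are all isomorphic \cite{B1}.

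The stabilizer scheme of a smooth hypersurface of degree $\geq3$ and dimension $\geq 1$, other than a plane cubic, is finite and reduced (see \cite{Be}). Hence the smooth hypersurfaces of degree $d$ in $\P^{n-1}$, up to projective equivalence, form a smooth Deligne--Mumford stack $\mathscr M$. Taking sections gives a morphism $s_X:U\to\mathscr M$, where $U\subset \P(V^*)$ is the dense open set of hyperplanes $H$ such that $X\cap H$ is smooth.

If $H$ is given by $x_0=0$ and $F=f+x_0g+\cdots$, the tangent map of $s_X$ at $H$ sends a linear form $\ell$ on $H$ to the class of $\ell g$ modulo $f$ and its partials. The following criterion is essentially that of \cite{B2} and \cite{INT}.

\begin{prop}\label{crit}
Let $H\in U$ be given by $L=0$. If $\times L:\JJ_e\to\JJ_d$ is injective, the kernel of the tangent map of $s_X$ at $H$ consists of the vectors induced by the fields $A$ with $AF\in kF$. If moreover $X$ is smooth, $s_X$ is unramified at $H$.
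\end{prop}
\pr The kernel consists of the forms $(L\circ A)_{|H}$, where $AF=cF+LQ$ with $c\in k$ and $Q\in R_e$. By hypothesis $Q=\partial_vF$ for some $v\in V$, and we may replace $A$ by $A-L\partial_v$. If $X$ is smooth, only the scalar $A$ satisfy $AF\in kF$.\qed

\medskip
From now on, unless otherwise stated, $H$ is the generic hyperplane, given by
\[L=x_0+t_1x_1+\cdots+t_nx_n\qquad\text{over }K=k(t_1,\ldots,t_n).\]
We extend scalars to $K$, or to its algebraic closure when needed, without changing notation. A bar denotes restriction to $H$, so that $\bar R=K[x_1,\ldots,x_n]$. We put $D_i=\partial/\partial t_i$ and
\[N=\Ker(\times L:\JJ_e\to\JJ_d)\,.\]
Our aim is to prove that $N=0$.

\begin{lem}\label{diff}
Let $W\subset R_j$ be a subspace defined over $k$ which contains $L^ru$, with $r\geq1$ and $u\neq0$. Let $q$ be the largest power of $p$ dividing $r$. Then $u$ can be chosen with coefficients in $k(t_1^q,\ldots,t_n^q)$, and for any such choice
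\[L^{r-q}(x_i^qu+L^qu_i)\in W\quad(1\leq i\leq n),\qquad\text{where }u_i=(r/q)^{-1}\,\partial u/\partial (t_i^q)\,.\]
\end{lem}
\pr The condition on $u$ is linear and is defined over $k(t_1^q,\ldots,t_n^q)$. The derivations $\partial/\partial(t_i^q)$ of this field preserve $W$ and send $L^q$ to $x_i^q$.\qed

\section{Hypersurfaces with isolated singularities}
In this section we assume that $p\nmid d$ and that $X$ is not Hermitian. Put $f=\bar F$ and $g=\bar F_0$. The partials $f_1,\ldots,f_n$ of $f$ form a regular sequence, so $C=\bar R/(f_1,\ldots,f_n)$ is Gorenstein with socle in degree $n(e-1)>e+1$. The system $\bar\Lambda=\langle f_1,\ldots,f_n,g\rangle$ has no base point and has dimension $\leq n+1$. Therefore
\begin{equation}\label{three}
\text{three independent elements of $\bar\Lambda$ have no common factor.}
\end{equation}

\begin{lem}\label{ci}
Let $z\neq0$ be an element of degree $j$ in an Artinian complete intersection of forms of degree $e$. If $z$ is killed by the $q$-th powers of $r$ independent linear forms, then $r(e-q)\leq j$.
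\end{lem}
\pr Let $s$ be the number of variables. By duality, the quotient by the annihilator of $z$ is nonzero in degree $s(e-1)-j$. It is a quotient of the complete intersection of the $r$ given powers and of $s-r$ general defining forms, whose socle has degree $r(q-1)+(s-r)(e-1)$.\qed

\begin{lem}\label{inj}
The restriction map $\Lambda\to\bar\Lambda$ is injective.
\end{lem}
\pr Its kernel has dimension $\leq1$. Suppose $0\neq L^ru\in\Lambda$ with $r\geq1$ maximal, so that $\bar u\neq0$, and apply Lemma \ref{diff}. If $r>q$ we get $n$ independent elements of the kernel. So $r=q$ and $x_i^q\bar u\in\bar\Lambda$ for all $i$. By (\ref{three}), $u$ is constant. Then $\Lambda=\langle x_0^q,\ldots,x_n^q\rangle$, and $X$ is Hermitian by the Euler relation.\qed

\medskip
A linear syzygy of $\bar\Lambda$ lifts to a relation $\sum a_iP_i=LQ$ with $P_i\in\Lambda$, and so defines a class $Q\in N$. All of $N$ is obtained in this way. The $f_i$ have no linear syzygy. So if $N\neq0$, then $g\neq0$ in $C$, and the space of linear syzygies of $\bar\Lambda$ is identified with
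\[N_1=\{\ell\in C_1\ |\ \ell g=0\}\neq 0\,.\]
By Lemma \ref{ci} we then have $\dim N\leq\dim N_1\leq2$.

\begin{lem}\label{key}
If $(n,d)=(4,3)$, assume $p\neq2$. Then every $Q\in N$ satisfies $\bar Q\in\bar\Lambda$.
\end{lem}
\pr Suppose $\bar Q\notin\bar\Lambda$. By Lemma \ref{diff}, $\bar Q$ is a nonzero element of the socle of $\bar R/(\bar\Lambda)=C/(g)$. For $\ell\in N_1$, the element $\ell\bar Q$ of $C_{e+1}$ is then in the socle of $C$, hence zero. So the formula $m\bar Q=T(m)g$ defines an endomorphism $T$ of the nonzero space $C_1/N_1$.

Let $\tau$ be an eigenvalue of $T$. The nonzero element $\bar Q-\tau g$ of $C_e$ is killed by $\dim N_1+\dim\Ker(T-\tau)$ independent linear forms. By Lemma \ref{ci}, $e=2$ and both dimensions are equal to $1$. Let $\xi\in C_1$ represent an eigenvector. Then $\xi g\neq 0$, and
\[(T(m)-\tau m)\,\xi g=m\,\xi(\bar Q-\tau g)=0\qquad\text{for all }m\in C_1.\]
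Since $N_1$ also kills it, $\xi g\in C_3$ is killed by $n-1$ independent linear forms. Lemma \ref{ci} gives $n\leq4$.

We are left with $(n,d)=(4,3)$, so that $p\neq2,3$, and $\bar\Lambda$ has a unique linear syzygy up to a scalar. We may assume that it gives
\begin{equation}\label{syz}
\sum_{i=1}^4x_iP_i=LQ\,,\qquad P_i\in\Lambda\,.
\end{equation}
Let $\Lambda_0$ be the span of the $P_i$, and $\rho\in\{2,3,4\}$ its dimension. As $\bar\Lambda$ has no base point, the ideal $(\bar\Lambda_0)$ has height $\geq\rho-1$.

\case{Case $\rho=3$.} By the Koszul complex of three linear forms, $\bar\Lambda_0$ is spanned by the maximal minors of a $2\times3$ matrix of linear forms. So $\bar R/(\bar\Lambda_0)$ has a linear Hilbert--Burch resolution. The ring $\bar R/(\bar\Lambda)$ is its quotient by a regular sequence of two quadrics, and therefore has socle only in degree $3$. This is a contradiction.

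\case{Case $\rho=2$.} Here $\Lambda_0$ has a basis $P_i=a_iw+b_iL$ $(i=1,2)$, where $a_i,b_i,w$ are linear forms. The syzygy reads $a_2P_1-a_1P_2=LQ$, with $Q=a_2b_1-a_1b_2$. Let $\Pi$ be the plane $L=w=0$. It suffices to arrange that $b_1$ and $b_2$ vanish on $\Pi$, since then $\bar Q\in\bar\Lambda_0$.

The system $\Lambda_{|\Pi}$ is spanned by a regular sequence of three conics. Differentiating the syzygy gives
\[x_jQ=a_2D_jP_1-a_1D_jP_2\quad\text{on }\Pi\,.\]
Thus $Q_{|\Pi}\in\Lambda_{|\Pi}$, because the socle of the complete intersection is in degree $3$. The conics have no linear syzygy, so taking $x_j\notin\langle a_1,a_2\rangle$ on $\Pi$ gives $Q_{|\Pi}=0$. Hence on $\Pi$ either the columns or the rows of $\left(\begin{smallmatrix}a_1&b_1\\a_2&b_2\end{smallmatrix}\right)$ are linearly dependent over $K$. The first column is nonzero on $\Pi$. So if the columns are dependent, we conclude by adding a multiple of $L$ to $w$.

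If the rows are dependent, we may assume $a_1,b_1\in\langle w,L\rangle$. After scaling and completing the square, $P_1=w^2+\beta L^2$. The quadrics $D_jP_1\in\Lambda$ are divisible by $w$ on $H$, so they lie in $\Lambda_0$ by (\ref{three}). Modulo $(w,L^2)$ they are equal to $2\beta x_jL$, and $\dim\Lambda_0=2$ forces $\beta=0$. If $D_jw\notin Kw$ for some $j$, then $\Lambda_0=\langle w^2,wD_jw\rangle$, and $b_1,b_2\in Kw$. Otherwise $x_jb_2=D_jP_2$ on $\Pi$ for all $j$. Then $b_2$ vanishes on $\Pi$, because $\Lambda_{|\Pi}$ has no base point.

\case{Case $\rho=4$.} We have $\bar P=Mx$, where $M$ is an alternating $4\times4$ matrix of linear forms. Let $\pi$ be its Pfaffian. Up to sign, $\bar P_1,\ldots,\bar P_4,\pi$ are the submaximal Pfaffians of $M$ bordered by $x$. By \cite{B-E} they generate a Gorenstein ideal $I_Z$ of height $3$, whose syzygies are generated by five linear ones. The quotient $\bar R/(I_Z,\bar\Lambda)$ is Gorenstein with socle in degree $3$. Hence $\bar Q=\alpha\pi+\bar P_0$, with $\alpha\neq0$ and $P_0\in\Lambda$.

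The Pfaffian adjugate of $M$ gives relations $\alpha\pi x_j=\sum_lE_{jl}\bar P_l$, where $E_{jl}=\sum_iE_{jl}^ix_i$ is an alternating matrix with nonzero Pfaffian. Differentiate (\ref{syz}), restrict to $H$, and use the uniqueness of the syzygy. We get
\begin{equation}\label{conn}
D_jP_i=\sum_{l=1}^4E_{jl}^iP_l+\delta_{ij}P_0+\gamma_jP_i\qquad(1\leq i,j\leq4),\quad\text{with }\gamma_j\in K\,.
\end{equation}
Suppose $P_0\notin\Lambda_0$, and write $D_lP_0\equiv\varepsilon_lP_0$ modulo $\Lambda_0$. Then $D_lD_jP_i\equiv(E_{jl}^i+\delta_{ij}\varepsilon_l+\delta_{il}\gamma_j)P_0$. Symmetry in $j$ and $l$ gives
\[2E_{jl}=(\varepsilon_j-\gamma_j)x_l-(\varepsilon_l-\gamma_l)x_j\,,\]
so the Pfaffian of $E$ is zero, which is false. Thus $P_0\in\Lambda_0$. It follows that $I_Z=(\bar\Lambda_0,\bar Q)$, and by (\ref{conn}) the $D_j$ act on $B=R/(\Lambda_0)$.

Multiplication by $L$ is injective on $B_1$, its kernel on $B_2$ is $KQ$, and $Q\notin LB$. Denote by a prime a general $k$-linear combination of the $D_j$. Then $m=L'$ is not a zero divisor modulo $I_Z$, and $m'=0$. From $LQ=0$ we get, in $B$,
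\[mQ+LQ'=0\,,\qquad 2mQ'+LQ''=0\,.\]
The second equation gives $\overline{Q'}\in I_Z$, that is, $Q'=cQ+Lu$ with $c\in K$ and $u$ linear. The first one becomes $mQ+L^2u=0$. Differentiating it, we find
\[L\bigl(3mu+L(u'-cu)\bigr)=0\,.\]
The bracket lies in $KQ$, so $\bar u\in I_Z$; hence $u=bL$ with $b\in K$. The equation now reads $L^2(4bm+(b'-cb)L)=0$, which forces $b=0$. Thus $mQ=0$ for general $m$, and $\m Q\subset(\Lambda_0)$.

The relations expressing $LQ,x_1Q,\ldots,x_4Q$ in terms of the $P_i$ are five linear syzygies of $I=(\Lambda_0,Q)$. Their restrictions to $H$ are independent, so all the syzygies of $I_Z$ lift. Hence $L$ is not a zero divisor modulo $I$, and $I$ is Gorenstein of height $3$ with the same Betti numbers as $I_Z$. By \cite{B-E}, for a suitable basis of the syzygies, the presentation matrix of $(P_1,\ldots,P_4,Q)$ is alternating. The coefficients of $Q$ in the linear syzygies therefore span a space of dimension $\leq4$. But they span $R_1$, a contradiction.\qed

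\begin{prop}\label{frob}
Under the hypothesis of Lemma \ref{key}, suppose $N\neq0$. Then $p>0$, and $J_d$ contains a form $L^qu$ with $q>1$ and $\bar u\neq0$, where $u$ is defined over $k(t_1^q,\ldots,t_n^q)$.
\end{prop}
\pr By Lemma \ref{key}, $J_d$ contains a form $L^ru\neq0$ with $r\geq2$. Take $r$ maximal, and choose $q$ and $u$ as in Lemma \ref{diff}. Then $\bar u\neq 0$, and we must show that $r=q$.

If $r>q$, the $n$ forms $L^{r-q-1}(x_i^qu+L^qu_i)$ define elements of $N$. If $r-q\geq2$, these elements are independent by Lemma \ref{inj}, whereas $\dim N\leq2$. If $r-q=1$, then $q=1$ and $\deg u=d-2>0$. Lemma \ref{key} gives $x_i\bar u\in\bar\Lambda$ for all $i$, contrary to (\ref{three}).\qed

\begin{thm}\label{T1}
Let $X\subset\P^n$ be a hypersurface of degree $d$ with at most isolated singularities, in characteristic $0$. Then $\times L:\JJ_{d-1}\to\JJ_d$ is injective for general $L$. If $X$ is not a cone,
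\[\dim s_X(U)=n-\dim\Aut(X)\,.\]
In all cases, $s_X$ is generically finite onto its image if and only if $\Aut(X)$ is finite.
\end{thm}
\pr Proposition \ref{frob} gives $N=0$. By Proposition \ref{crit} and generic smoothness, the fibre of $s_X$ through a general $H$ has the same dimension at $H$ as the orbit $\Aut(X)\cdot H$. The Lie algebra of $\Aut(X)$ is $\{A\ |\ AF=0\}$. If such a field $A$ preserves $H$, it vanishes on $H$, because $X\cap H$ is smooth. Then $A=L\partial_v$ with $\partial_vF=0$, so $A=0$ if $X$ is not a cone. This proves the formula. For a cone, $\Aut(X)$ is infinite and all smooth sections are isomorphic.\qed

\medskip
A hypersurface whose singular locus is infinite has no smooth hyperplane section. Since cubic surfaces have $4$ moduli, we obtain:

\begin{cor}
Let $X\subset\P^4$ be any cubic hypersurface in characteristic $0$. A general cubic surface occurs as a hyperplane section of $X$ if and only if $\operatorname{Sing}(X)$ and $\Aut(X)$ are both finite.\qed
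\end{cor}

\section{Smooth hypersurfaces in characteristic $p$}
In this section $X$ is smooth and $p>0$.

\begin{prop}\label{prime}
If $p\nmid d$, $X$ is not Hermitian and $(d,p)\neq(3,2),(4,3)$, then $N=0$.
\end{prop}
\pr Suppose $N\neq0$, and take $q$ and $u$ as in Proposition \ref{frob}. We have $1<q\leq e$. In the complete intersection $\JJ$, Lemma \ref{diff} gives
\begin{equation}\label{uq}
L^qu=0\,,\qquad x_i^qu+L^qu_i=0\,.
\end{equation}
Hence $u^2$ lies in the annihilator $\mathfrak a\subset\JJ$ of $\m^{[q]}$. The space $\mathfrak a_j$ is defined over $k$, and is dual to the part of degree $(n+1)(e-1)-j$ of $R/(J+\m^{[q]})$.

\case{Case $q<e$.} Let $0\neq\ell\in N_1$. By (\ref{uq}) we have $x_i^q\bar u=a_ig$ in $C$ for some linear forms $a_i$. So $\ell\bar u$ is killed by all the $x_i^q$.

We claim that $\ell\bar u\neq0$ in $C$. If $q>2$, this holds because its degree is $<e$. If $q=2$, then $e\geq4$. Suppose $\ell\bar u\in\langle f_1,\ldots,f_n\rangle$; then the annihilator of $\bar u$ in $C$ is $(\ell)$. We may assume that $x_1,x_2,\ell$ are independent. The cubic $a_1x_2^2-a_2x_1^2$ kills $\bar u$, so it is divisible by $\ell$, and thus $a_1\in K\ell$. Then $x_1^2\bar u=0$, so $\ell$ divides $x_1^2$. This is absurd, and the claim follows.

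Lemma \ref{ci} now gives $n(e-q)\leq e-q+2$. So $n=3$, $d=q+2$, $p$ is odd and $u$ is a quadric. The space $\mathfrak a_4$ is dual to a quotient of the socle of $R/\m^{[q]}$, so it has dimension $\leq1$. It contains $u^2$, and also $uu_i$ by differentiation. As $e\geq4$, the space $J_4$ does not contain two independent multiples of $u$. Therefore $\dim\langle u,u_1,u_2,u_3\rangle\leq2$. By (\ref{uq}), $u$ is then killed by the $q$-th powers of three independent linear forms, contrary to Lemma \ref{ci}.

\case{Case $q=e$.} The rings $\JJ$ and $R/\m^{[q]}$ are Gorenstein with the same socle degree. Hence
\begin{equation}\label{dual}
\dim\mathfrak a_j=\dim\{w\in(R/\m^{[q]})_j\ |\ wJ=0\}\,.
\end{equation}
Here $u$ is linear, and $q\geq4$ by hypothesis. We first show that $\dim\mathfrak a_2\geq3$. Let $W\subset R_1$ be the $k$-span of the specializations of $u$; the square of each specialization lies in $\mathfrak a_2$. This suffices if $\dim W\geq3$. If $\dim W=1$, then $W\subset\mathfrak a_1$ and $WR_1\subset\mathfrak a_2$. If $\dim W=2$, we may rescale $u$ so that $u=w_1+sw_2$, where $(w_1,w_2)$ is a basis of $W$ with $w_2^2\in\mathfrak a_2$. Then $u_i\in Kw_2$, so (\ref{uq}) gives $uw_2\in\mathfrak a_2$. The elements $u^2,uw_2,w_2^2$ are independent.

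Now fix a monomial order, and let $x^a$ be the leading monomial of $F$ in $R/\m^{[q]}$. At most one exponent $a_i$ is equal to $q-1$. Let $i$ be its index if there is one, and otherwise any index with $p\nmid a_i$. The leading monomial of $F_i$ in $R/\m^{[q]}$ is $x^a/x_i$, which has degree $q$ and all exponents $\leq q-2$. If a quadric $w$ kills $F_i$ in this ring, its leading monomial kills $x^a/x_i$. So that monomial is $x_j^2$, where $x_j$ has exponent $q-2$ in $x^a/x_i$. Since $3(q-2)>q$, there are at most two such $j$. Then (\ref{dual}) gives $\dim\mathfrak a_2\leq2$, a contradiction.\qed

\medskip
Assume now that $p$ divides $d$. Then $dF$ is a section of $\Omega^1_{\P^n}(d)$. Its zero scheme $\Sigma$ is disjoint from $X$, hence finite, of length $c_n(\Omega^1(d))=(e^{n+1}+(-1)^n)/d>0$. Let $I$ be its homogeneous ideal. We put
\[S=R/I\,,\qquad\Gamma_j=H^0(\O_\Sigma(j))\supset S_j\,,\qquad a=n(d-2)-2\,.\]

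\begin{lem}\label{sigma}
{\rm(a)} We have $I_j=J_j$ for $j\leq e$.

{\rm(b)} There is a linear form $\lambda$ on $\Gamma_a$, vanishing on $S_a$, with the following property. If $z\in\Gamma_j$ and $\lambda(zR_{a-j})=0$, then $z\in S_j$, except possibly when $n$ is even and $j=a/2$.
\end{lem}
\pr The Koszul resolution of $\mathcal I_\Sigma$ has terms $\mathcal K_i=\Omega^{n-i}(n+1-id)$, for $1\leq i\leq n$. For $0<b<n$, the space $H^b(\mathcal K_i(j))$ vanishes unless $b=n-i$ and $j=id-n-1$. So the map $H^0(\mathcal K_1(j))\to I_j$, whose image is $J_j$, is surjective unless $j=(n+1)(d-2)/2$. This number is $>e$, which proves (a). Likewise the $R$-linear map
\[\Gamma_j/S_j=H^1(\mathcal I_\Sigma(j))\longrightarrow H^n(\mathcal K_n(j))=R_{a-j}^*\]
is injective unless $n$ is even and $j=a/2$. This gives (b).\qed

\begin{lem}\label{heis}
The space $J_d$ does not contain a regular sequence $G_1,\ldots,G_n$ of $p$-th powers.
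\end{lem}
\pr Write $G_i=A_iF$. Let $\h\subset\End(V)$ be spanned by the identity and the $A_i$; it has dimension $n+1$. Vector fields kill $p$-th powers. So for $A,B\in\h$ the fields $[A,B]$ and $A^p$ kill $F$, hence are scalar.

Take an affine chart $x_0=1$ around a point of $\Sigma$. There $A_i$ induces a field $\sum_{j\geq1} c_{ij}\partial_j$, and $G_i=\sum_{j\geq 1} c_{ij}F_j$. Both $(G_i)$ and $(F_j)_{j\geq1}$ are systems of parameters at this point. The classical linkage formula $(G_i):(F_j)=(G_i,\det c)$ shows that $\det c\neq0$. Thus $\h v=V$ for general $v\in V$.

Let $2s$ be the rank of the alternating form $[\ ,\ ]$ on $\h$. A symplectic basis of a complement of its kernel generates a matrix algebra $\End(E)$, with $\dim E=p^s$. So $V=E\otimes V'$, and the kernel generates a commutative local algebra $\mathcal Z\subset\End(V')$, with maximal ideal $\mathfrak n$. Since $\h v=V$, we have $\dim V/\mathfrak nV\leq2s+1<2p^s$. Hence $V'$ is a cyclic module, $V'\cong\mathcal Z$, and
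\[p^s\dim\mathcal Z=n+1\leq2s+\dim\mathcal Z\,.\]
If $\mathcal Z=k$ we get $p^s=2s+1=n+1\geq4$, which is impossible. So either $s=0$, or $s=1$ and $p=\dim\mathcal Z=2$.

In the second case $\mathcal Z=k[\varepsilon]/(\varepsilon^2)$ and $\h=\mathfrak{sl}(E)\oplus k\varepsilon$. Write $v=v_1+\varepsilon v_2$, and let $A\in\mathfrak{sl}(E)$ be a nonzero nilpotent killing $v_1$. Then $Av_2=cv_1$ for some $c\in k$, so $(A-c\varepsilon)v=0$. This contradicts $\h v=V$.

If $s=0$, then $\h=\mathcal Z\cong V$. Let $y$ be the linear form on $V$ with kernel $\mathfrak n$ and $y(1)=1$. Choose $0\neq v_1$ in the socle of $\mathcal Z$, and $v_2\in\mathfrak n$ giving a nonzero element of the socle of $\mathcal Z/kv_1$. As vector fields, they are $y\partial_{v_1}$ and $y\partial_{v_2}+y'\partial_{v_1}$, with $y'$ linear. Since $y\,\partial_{v_1}F$ is a $p$-th power, $y$ divides $\partial_{v_1}F$. So $y$ divides two independent linear combinations of the $G_i$, which is impossible.\qed

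\begin{prop}\label{div}
If $p\mid d$, then $N=0$.
\end{prop}
\pr Let $Q\notin J$ be a form of degree $e$ with $LQ\in cF+J$. Both $L$ and $F$ are invertible on $\Sigma$. By Lemma \ref{sigma}(a) we have $c\neq0$, and we take $c=1$; thus $F/L\in S$. Let $r\leq d$ be the largest integer such that $F/L^r\in S$, and let $u$ be a form representing $F/L^r$. Since $Q-L^{r-1}u\in I_e=J_e$, we have
\begin{equation}\label{FL}
F-L^ru\in J\,.
\end{equation}
Let $q$ be the largest power of $p$ dividing $r$.

If $(n,d)=(4,3)$, differentiating $F/L$ once and twice gives $(F/L^3)R_2\subset S$. So $r=q=3$ by Lemma \ref{sigma}(b).

Otherwise put $z=F/L^{r+q}\notin S$. Differentiating $F/L^r$ with respect to the $t_i^q$ gives $\m^{[q]}z\subset S$. The degree $j=d-r-q$ of $z$ is at most $d-2$, which is $<a/2$ if $n$ is even. By Lemma \ref{sigma}(b), $h\mapsto\lambda(zh)$ is a nonzero linear form on $(R/\m^{[q]})_{a-j}$. Hence $a-j\leq(n+1)(q-1)$, that is,
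\[(n-1)(d-q)+(r-q)\leq n+1\,.\]
This excludes $q=1$, so $p$ divides $d-q$. We conclude that $r=q$, and that either $d=q$, or $n=3$, $p=2$ and $d=q+2$.

If $d=q$, then (\ref{FL}) shows that $J+kF$ contains all the $x_i^q$. So $J$ contains the $q$-th powers of $n$ independent linear forms, contrary to Lemma \ref{heis}.

In the remaining case we work over $k$. Let $Y=\langle x_0^q,\ldots,x_3^q\rangle$. Fix a general $y_0\in Y$, and put $z=F/y_0^2\notin S$. For $y\in Y$, substitute $y_0+sy$ for $L^q$ in (\ref{FL}) and expand in $s$. We obtain quadrics $u_j\in R_2=S_2$ such that
\begin{equation}\label{uj}
u_j=Fy^j/y_0^{j+1}\ \text{ on }\Sigma\quad(j\geq0),\qquad yu_1+y_0u_2\in J\,.
\end{equation}
If $q\geq4$, then $I_4=0$, so $u_0u_{j+1}=u_1u_j$ holds in $R$ for all $j$. This forces $u_1=cu_0$ with $c\in k$. Then $y-cy_0\in I_q=0$, which is absurd as $y$ is arbitrary.

Finally let $q=2$, so that $a=4$ and $\Sigma$ has length $20$. Put $B=\{\theta\in\Gamma_0\ |\ \theta Y\subset S\}$. For $\theta\in B$, the form $h\mapsto\lambda(\theta h)$ on $R_4$ is a multiple of the coefficient $\gamma(h)$ of $x_0x_1x_2x_3$. It is zero only if $\theta\in k$. So $B=k\oplus kz$. As $B$ contains $F/y^2$ for general $y\in Y$, it contains $z(y/y_0)^{2j}$ for all $y\in Y$ and $j\geq0$.

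Suppose that some $\theta=(y/y_0)^2$ is not constant on $\Sigma$. Then $B=z\,k[\theta]$ contains $1$, so $B=k[\theta]$ is an algebra. For $\theta'\in B$ and $y\in Y$ we then have $\lambda(z\theta'yR_2)=0$. So the quadric $\theta'y$ satisfies $\gamma(\theta'yR_2)=0$, that is, $\theta'y\in Y$. Consequently, for every $y\in Y$, the quadrics $u_1=zy$ and $u_2=z(y/y_0)^2y_0$ lie in $Y$, and $yu_1+y_0u_2\in J_4$ is a square. These squares have no common zero on the plane $y_0=0$, because $y\mapsto zy$ is an automorphism of $Y$. Three general linear combinations of them form a regular sequence, contrary to Lemma \ref{heis}.

Otherwise we can choose coordinates such that $y_0=x_0^2$ and $x_1^4=x_2^4=x_3^4=0$ on $\Sigma$. Then $\Sigma$ is supported at the origin of the chart $x_0=1$, and it is not curvilinear, since its length is $20$. The Hessian matrix at the origin is alternating of size $3$, so it must be zero. Thus all the $F_j$ vanish there to order $\geq 2$. Moreover $\lambda(zF_jR_1)=0$ gives $F_j\in\m^{[2]}$. Hence $F_j\in(x_1^2,x_2^2,x_3^2)$, and the coefficient of $x_1x_2x_3$ is a well-defined linear form on $\O_\Sigma$.

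By Lemma \ref{sigma}(b) for $j\ll0$, the pairing on $\O_\Sigma$ defined by $\lambda$ is perfect. So this linear form is $\lambda(\theta\,\cdot\,)$ for some $\theta$, and $\theta x_i^2=0$ for $i\geq1$. It coincides with $\gamma$ on $R_4$, so $z=\alpha+\beta\theta$ with $\alpha,\beta\in k$, again by Lemma \ref{sigma}(b). Taking $y=x_i^2$ in (\ref{uj}), we get $u_1=\alpha x_i^2\neq0$ and $u_2=0$. Thus $x_1^4,x_2^4,x_3^4\in J$, contrary to Lemma \ref{heis}.\qed

\begin{thm}\label{T2}
Let $X\subset\P^n$ be a smooth hypersurface of degree $d$ in characteristic $p$, with $(d,p)\neq(3,2),(4,3)$. Then $s_X$ is generically unramified, hence generically finite onto its image, unless $X$ is projectively equivalent to a Fermat hypersurface of degree $q+1$.

For $(d,p)=(3,2)$ and every $n\geq4$, and for $(d,p)=(4,3)$ and every $n\geq3$, there is a smooth non-Hermitian hypersurface $X$ with $\dim s_X(U)<n$.
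\end{thm}
\pr The first assertion follows from Propositions \ref{crit}, \ref{prime} and \ref{div}. For the second, cubic threefolds are treated in the next section. In the other cases take $(q,c)=(2,3)$ or $(3,2)$, so that $b=n+1-2c\geq0$, and put
\[F=\psi+\sum_{i=1}^c(x_i^qy_i+x_iy_i^q)+\sum_{j=1}^bz_j^{q+1}\,,\qquad\psi=(x_1\cdots x_c)^{q-1}.\]
The partials are $x_i^q$, $z_j^q$ and $y_i^q+\partial\psi/\partial x_i$, so $X$ is smooth. It is not Hermitian.

On a general hyperplane we can eliminate $y_1$. The equation of the section is then $\psi+\Phi$, where $\Phi\in\m^{[q]}$ and $\Phi_{|x=0}$ depends only on $z$. With $m=n-c=b+c-1$, such forms make up an affine space of dimension $n^2-m^2+b^2$. Consider the linear substitutions which preserve the flag $\langle x\rangle\subset\langle x,z\rangle$ and have determinant $1$ on $\langle x\rangle$. They preserve this affine space, because $\psi$ spans the socle of $k[x]/(x_i^q)$. They form a group of dimension $n^2-cm-b(c-1)-1$, which acts with finite stabilizers on smooth forms. The difference of the two dimensions is $m+1$, so $\dim s_X(U)\leq n-c+1<n$.\qed

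\section{Cubic threefolds}
\begin{thm}\label{T3}
Let $X\subset\P^4$ be a smooth cubic threefold, in any characteristic. The map $s_X$ is dominant, except precisely when $p=2$ and one of the following holds:

{\rm(i)} $X$ is projectively equivalent to the Fermat cubic;

{\rm(ii)} in suitable coordinates $F\equiv x_1x_2x_3$ modulo $\m^{[2]}$, and $X$ contains the line $x_1=x_2=x_3=0$.
\end{thm}
Case (ii) does occur: the cubic $x_1x_2x_3+x_3^3+x_0x_1^2+x_0^2x_1+x_4x_2^2+x_4^2x_2=0$ is smooth.

\medskip
\pr By Theorems \ref{T1} and \ref{T2} we may assume $p=2$. Then $R/\m^{[2]}$ is the exterior algebra of $V^*$. The class of $F$ in it is the alternating form $\psi(u,v,w)=\partial_u\partial_v\partial_wF$. Since $\bigwedge^3V^*\cong\bigwedge^2V$, in suitable coordinates $\psi$ is $0$, $x_0(x_1x_2+x_3x_4)$ or $x_1x_2x_3$. If $\psi=0$ we are in case (i), and all smooth sections are isomorphic.

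\medskip
$1)$ \emph{Suppose $\psi=x_0\,\omega$, with $\omega=x_1x_2+x_3x_4$.} We show that $s_X$ is \'etale somewhere. Let $H_0$ be the hyperplane $x_0=0$. For $v\in H_0$, the quadric $\partial_vF$ is a square on $H_0$. As $X$ is smooth, these squares span a space of dimension $3$ or $4$. If the dimension is $4$, then $H_0\in U$, and the tangent map at $H_0$ is $\ell\mapsto\ell\wedge\omega$, which is injective.

Otherwise there is a nonzero $v_0\in H_0$, unique up to a scalar, such that $\partial_{v_0}F=x_0\xi$ with $\xi$ linear. We have $\xi\equiv\omega(v_0,\cdot)$ modulo $x_0$, so $\xi(v_0)=0$.

Let $H$ be generic, and let $\ell=L\circ A$ be in the kernel of the tangent map, where $A:H\to V$ satisfies $AF=0$. There is a vector $o\in H\cap H_0$ with $\omega(o,\cdot)=L$ on $H_0$; then $\partial_oF+x_0L$ is a square. Applying $\partial_o$ to $AF=0$ gives
\[\partial_{Ao}F=x_0\ell\quad\text{on }H.\]
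As $\omega$ is nonzero on $H\cap H_0$, this implies $Ao\in H_0$. On $H_0$, the square $\partial_{Ao}F$ is then a multiple of $L^2$, so it is zero by genericity. Thus $Ao\in Kv_0$ and $\ell\in K\xi$.

It remains to exclude that the kernel is $K\xi$. Take coordinates $y_0,\ldots,y_4$ with $\partial/\partial y_0=\partial_{v_0}$, and use the notation of \S3 in these coordinates. Then $g=x_0\xi$ does not depend on the $t_j$, and $D_jf=y_jg$. Suppose $\xi g=Bf$ for a linear vector field $B$ on $H$. Differentiating gives $B(y_jg)=0$ in $C$. Hence $mB(g)=B(m)g$ in $C$, for all linear forms $m$. So $\xi B(g)\in C_3$ is in the socle, and is zero. Therefore $B(\xi)g=0$, and $B(\xi)\in K\xi$.

Thus $B$ is tangent to the plane $\xi=0$ of $H$, and kills the restriction of $f$ to it. This plane cubic is smooth by Bertini, since any hyperplane section of $X$ has isolated singularities. So $B$ vanishes on the plane, that is, $B=\xi\partial_w$. Then $g=\partial_wf$ is zero in $C$ and the tangent map is zero, a contradiction.

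\medskip
$2)$ \emph{Suppose $\psi=x_1x_2x_3$.} Let $V_0\subset V$ be the $2$-dimensional kernel of $\psi$. Here we let $H$ be a general hyperplane over $k$, given by $L=0$, and write $H\cap V_0=ko$. The vector $o$ spans the kernel of $\psi_{|H}$; it defines the canonical point of the cubic surface $X\cap H$, in the sense of \cite{D-D}. For a general cubic surface this point is not on the surface, as the form $x_0^3+x_1x_2x_3$ shows. So $s_X$ is not dominant in case (ii).

Assume now that $F_{|V_0}\neq0$, and normalize $o$ by $F(o)=1$. For $v\in V_0$ we have $\partial_vF=\ell_v^2$ with $\ell_v$ linear, and $dF_{x+v}=dF_x+dF_v$ for all $x\in V$. Let $V_1$ be the $3$-dimensional space on which all the $\ell_v$ vanish, and put $E=V_1\cap H$. Since $\ell_o(o)=1$, we have $o\notin V_1$. Let $\mathcal U$ be the space of linear forms $u$ such that $u_{|V_0}=0$ and $L^2u\in J$. We claim that
\begin{equation}\label{res}
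u\mapsto u_{|E}\ \text{ is injective on }\mathcal U.
\end{equation}
Let $0\neq u\in\mathcal U$ vanish on $E$. If $V=V_0\oplus V_1$, then $u$ is a nonzero multiple of $L$ on $V_1$. So the cube of a general linear form vanishes in the complete intersection of the three conics spanning $\Lambda_{|V_1}$. Cubes span the part of degree $3$ of $\m^{[2]}$. So the squares of linear forms are in the socle of that ring, hence zero. The three conics are then squares, contrary to $\psi_{|V_1}\neq0$.

If instead $V_0+V_1$ is a hyperplane, it is equal to $V_0+E$. So $u$ is its equation, which does not depend on $L$, and $u\,\m^{[2]}\subset J$. The duality (\ref{dual}) holds for $q=e=2$ as well. It gives a linear form $w\neq0$ with $w\wedge x_i\wedge x_j=0$ for $1\leq i<j\leq3$, which is impossible. This proves (\ref{res}).

Suppose that $s_X$ is not dominant. The map $\varphi\mapsto F\circ\varphi$ from $\operatorname{Hom}(H,V)$ to the cubic forms on $H$ is then not dominant, and both spaces have dimension $20$. So there is an arc $\varphi_s=1_H+s^aA+\cdots$ with $A\neq0$ and $F\circ\varphi_s=F_{|H}$. Use the identity
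\[F(x+y)=F(x)+dF_x(y)+dF_y(x)+F(y)\,,\]
and take the coefficients of $s^a$ and $s^{2a}$. We get, for some $A':H\to V$,
\[AF=0\quad\text{and}\quad dF_{Ax}(x)=A'F(x)\qquad\text{on }H.\]

Applying $\partial_o$ to the first equation gives $\partial_{Ao}F=0$ on $H$, so $Ao=0$ by Lemma \ref{inj}. Extend $A$ to $V$ by $A(V_0)=0$. For $x\in H$ and $v\in V_0$ we have $AF(x+v)=dF_v(Ax)$. Hence
\begin{equation}\label{A1}
AF=L^2u\ \text{ with }0\neq u\in\mathcal U,\qquad dF_v\circ A=L(v)^2u\ \text{ for all }v\in V_0\,.
\end{equation}
Applying $\partial_o$ to the second equation gives $(\ell_o\circ A)^2=\partial_{A'o}F$ on $H$. Since the right-hand side is a square on $H$, we have $A'o\in V_0$. Therefore
\begin{equation}\label{A2}
\ell_o\circ A=0\ \text{ on }E\,.
\end{equation}

Fix a general $o$, and let $0\neq v\in V_0$ satisfy $dF_o(v)=\ell_v(o)^2=0$. Then $(o,v)$ is a basis of $V_0$, so $L(v)\neq0$.

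Suppose $\ell_o(v)\neq0$. Replacing $L$ by $L+c\,\ell_v$, for general $c\in k$, does not change $o$, $E$ or $\mathcal U$. It replaces the unique field $A_u$ satisfying $A_uF=L^2u$ by $A_u+c^2u\,\partial_v$. By (\ref{res}), the linear map
\[u\longmapsto(\ell_o\circ A_u+c^2\ell_o(v)\,u)_{|E}\]
is injective on $\mathcal U$ for general $c$. This contradicts (\ref{A1}) and (\ref{A2}) for the new hyperplane.

So $\ell_o(v)=0$, and $F(so+tv)=s^3+F(v)t^3$. If $F(v)\neq0$, the forms $dF_{o'}$ and $\ell_{o'}$ are independent on $V_0$ for general $o'\in V_0$, which is the case just excluded. Hence $F(v)=0$. The linear form $\zeta=dF_o+\ell_o$ vanishes on $V_0$. Replacing $o$ by $o+t^2v$ adds $t^4dF_v+t\ell_v$ to it, so $\zeta\neq0$ for general $o$.

By (\ref{A1}) and (\ref{A2}), $A(E)\subset\Ker\zeta$. Let $w_1,w_2$ be a basis of $\Ker\zeta$ modulo $V_0$, and write $A_{|E}\equiv a_1w_1+a_2w_2$ modulo $V_0$, with $a_i\in E^*$. On $E$ the equation $AF=0$ reads
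\[a_1\partial_{w_1}F+a_2\partial_{w_2}F=0\,.\]
The two conics $\partial_{w_i}F$ have finitely many common zeros in $\P(V_1)$. They have none on $\P(E)$, which is a general line because $o\notin V_1$. So $a_1=a_2=0$, and $A(E)\subset V_0\cap\Ker\ell_o=kv$. Since $dF_v(v)=F(v)=0$, (\ref{A1}) gives $u_{|E}=0$, contrary to (\ref{res}).\qed

\medskip
\noindent\emph{Remarks}$.-\ 1)$ Proposition \ref{frob} also gives $N=0$ for hypersurfaces with isolated singularities when $p>d$. In that range $s_X$ is therefore generically unramified as soon as the group scheme $\Aut(X)$ is finite and reduced.

\smallskip
2) We have not classified the exceptions to Theorem \ref{T2} among quartics in characteristic $3$, or among cubics of dimension $\geq4$ in characteristic $2$.

\end{document}
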